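\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\h}{\mathbf h}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\re}{Re}
\newcommand{\Disc}{\mathrm{Disc}}

\title{Joint moments of higher order derivatives of circular ensemble characteristic polynomials: complete asymptotic expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the joint moments of any number of derivatives of the characteristic polynomial of the circular $\beta$-ensemble, at a point of the unit circle, have asymptotic expansions to all orders in the matrix size $N$. This holds for every $\beta>0$ and for complex exponents. For the analogue of Hardy's $Z$-function, after an explicit factor is removed, only even powers of $1/(N+2s/\beta)$ occur, where $2s$ is the sum of the exponents. When $\beta\ge1$ this expansion holds on the whole domain of absolute convergence. For general exponents only the leading term was previously known, even for the CUE. We also compute the first correction for the joint moments with the first derivative.
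\end{abstract}

\section{Introduction}

Since the work of Keating and Snaith \cite{KS}, characteristic polynomials of random unitary matrices have served as a model for the Riemann zeta-function on the critical line. Their joint moments with their derivatives give predictions for the corresponding mean values of $\zeta$ and of Hardy's $Z$-function.

Let $\beta>0$ and $\alpha=\beta/2$. The circular $\beta$-ensemble is the probability measure
\[
\PP_N(d\theta)=\frac{\Gamma(1+\alpha)^N}{(2\pi)^N\Gamma(1+\alpha N)}\prod_{i<j}|e^{\ii\theta_i}-e^{\ii\theta_j}|^\beta\,d\theta_1\cdots d\theta_N
\]
on $(-\pi,\pi]^N$. For $\beta=2$ it is the eigenangle distribution of the Circular Unitary Ensemble (CUE). The characteristic polynomial and the analogue of Hardy's function are
\[
\Lambda(z)=\prod_{j=1}^N(1-ze^{-\ii\theta_j}),\qquad Z(\theta)=\prod_{j=1}^N2\sin\frac{\theta_j-\theta}{2}.
\]
For $\h=(h_0,\dots,h_n)\in\mathbb C^{n+1}$ we consider
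\begin{equation}\label{moments}
\mathcal L_N(\h)=\E\prod_{k=0}^n|\Lambda^{(k)}(1)|^{2h_k},\qquad
\mathcal Z_N(\h)=\E\prod_{k=0}^n|Z^{(k)}(0)|^{2h_k},
\end{equation}
and we put
\[
s=\sum_k h_k,\qquad d=2\sum_k kh_k,\qquad \nu=N+\frac{2s}{\beta}.
\]

For $\beta=2$ and $n=1$, integer exponents were treated in \cite{Hughes,CRS,Dehaye,Basor}, and half-integer $h_1$ by Winn \cite{Winn}. Assiotis, Keating and Warren \cite{AKW} found the leading term of $\mathcal Z_N$ for real exponents. Assiotis, Gunes and Soor \cite{AGS} extended this to all $\beta$.

For higher derivatives and $\beta=2$, Barhoumi-Andr\'eani \cite{Barhoumi} obtained the leading term of $\mathcal L_N$ for integer exponents. Keating and Wei \cite{KW} treated both functions, for two derivatives of arbitrary orders and non-negative integer $h_k$. They gave explicit leading coefficients and a relative error $O(1/N)$. Snape \cite{Snape} has since given exact formulae for all non-negative integer $h_k$. The closest result to ours is due to Assiotis, Gunes, Keating and Wei \cite{AGKW}. They proved that the CUE joint moments of any number of $\theta$-derivatives, divided by $N^{s^2+d}$, converge for all positive real $h_k$. Bothner and Wei \cite{BW} extended this to the circular Jacobi ensemble with $\beta=2$, and for $n=1$ they allow complex $h_1$ with $s$ real. These limit theorems give no rate of convergence. For general $\beta$, the scaling limit of the polynomial and uniform bounds for its moments are in \cite{LV,AN2}.

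Lower order terms are better understood for correlation functions. Forrester, Li and Trinh \cite{FLT} showed that a shift of $N$ removes the $1/N$ correction at the singularity of the circular Jacobi ensemble, for $\beta=1,2,4$ and, in the case of the density, for even $\beta$. Forrester and Shen \cite{FS} studied expansions in powers of $N^{-2}$ in the bulk of the circular ensembles. To our knowledge, no expansion of (\ref{moments}) for general exponents has been proved for any $\beta$ when $n\geq1$.

\subsection{Main results}

Define the open convex set
\[
\Omega=\begin{cases}
\{\h:\re h_k>-\frac12\text{ for all }k\},&\beta\ge1,\\[2pt]
\{\h:\sum_k\min(\re h_k,0)>-\frac12\},&0<\beta<1.
\end{cases}
\]
For $\alpha N+1+2\re s>0$, let $W_N(s)$ be determined by
\begin{equation}\label{W}
\frac{W_{N+1}(s)}{W_N(s)}=\frac{\Gamma(\alpha N+1)\Gamma(\alpha N+1+2s)}{\Gamma(\alpha N+1+s)^2},\qquad W_N(s)\sim N^{s^2/\alpha}\quad(N\to\infty).
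\end{equation}
It is holomorphic in $s$ and has no zeros. For $\beta=2$ it equals $G(N+1)G(N+1+2s)/G(N+1+s)^2$, where $G$ is the Barnes function.

\begin{thm}\label{main}
Let $\beta>0$ and $n\ge0$. There are holomorphic functions $a_j,b_j$ on $\Omega$ such that, for every $J\ge1$ and locally uniformly in $\h\in\Omega$, as $N\to\infty$,
\begin{align}
\mathcal L_N(\h)&=N^{2s^2/\beta+d}\Big(\sum_{j<J}a_j(\h)N^{-j}+O(N^{-J})\Big),\label{mainL}\\
\mathcal Z_N(\h)&=W_N(s)\,\nu^{d}\Big(\sum_{j<J}b_j(\h)\nu^{-2j}+O(N^{-2J})\Big).\label{mainZ}
\end{align}
For real $\h\in\Omega$ we have $a_0(\h)>0$ and $b_0(\h)>0$. If $\beta\ge1$ and $\h\notin\Omega$, then the integral defining $\mathcal Z_N(\h)$ fails to converge absolutely for all large $N$.
\end{thm}

The sum $s$ may be complex, and for $\beta\geq1$ its real part may be below $-1/2$. We do not claim that $\Omega$ is optimal for $\mathcal L_N$, or when $\beta<1$.

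As in \cite{AGKW}, we differentiate $Z$ with respect to $\theta$. Keating and Wei differentiate with respect to $z$ the function $Z_A(z)$ given by $Z_A(e^{\ii\theta})=\pm Z(\theta)$. The second statement below covers that convention.

\begin{cor}\label{cue}
Let $\beta=2$. For $\h\in\Omega$ and $J\ge1$,
\[
\mathcal Z_N(\h)=(N+s)^{s^2+d}\Big(\sum_{j<J}\tilde b_j(\h)(N+s)^{-2j}+O(N^{-2J})\Big),\qquad \tilde b_0=b_0 .
\]
For all real $h_k\ge0$,
\[
\E\prod_{k=0}^n|Z_A^{(k)}(1)|^{2h_k}=b_0(\h)N^{s^2+d}+O(N^{s^2+d-1}).
\]
\end{cor}

Thus $a_0$ and $b_0$ extend the leading coefficients of \cite{KW}. For $n=1$ the first correction is determined by the leading coefficient. Write $b_j[s,h]=b_j(s-h,h)$.

\begin{prop}\label{first}
If $(s-h,h)$ and $(s-h+1,h-1)$ lie in $\Omega$, then
\[
b_1[s,h]=\frac{hs(\alpha-1-s)}{3\alpha^2}\,b_0[s,h]-\frac{h(2h-1)}{6\alpha}\Big(b_0[s,h]+\frac14b_0[s,h-1]\Big).
\]
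For the CUE,
\begin{equation}\label{CG}
\E|Z(0)Z'(0)|=\frac{e^2-5}{4\pi}(N+1)^2-\frac{e^2-3}{12\pi}+O(N^{-2}).
\end{equation}
\end{prop}

The leading constant in (\ref{CG}) was obtained by Winn \cite{Winn}.

\subsection{A brief summary of the method}

We weight $\PP_N$ by $|Z(0)|^{2s}$. The weighted measures are consistent under the Dixon--Anderson kernel from $N$ to $N-1$ points. For real $s>-1/2$ this is known from \cite{Neretin,AN1}, and it was applied to joint moments in \cite{AKW,AGS}. We also use the reverse kernel, from $N$ to $N+1$ points, in a form close to the random recurrences of Forrester and Rains \cite{FR}. Each step changes the rescaled Taylor coefficients of $\log Z$ by about $1/N$, and this gives an expansion for smooth test functions. The main new observation is that $\nu\mapsto-\nu$ exchanges the moments of the two steps. It forces the odd terms to vanish.

The integrands in (\ref{moments}) are neither smooth nor bounded. When no eigenangle is very close to $0$, we smooth them by integrating by parts, in the manner of Malliavin calculus. Bally and Talay \cite{BT} used this idea to expand the error of the Euler scheme. If $m$ eigenangles are very close to $0$, we condition on them. It is well known that this replaces $(N,s)$ by $(N-m,s+m\alpha)$; see for example \cite{AN2}. The value of $\nu$ is unchanged, so the expansion remains even.

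\subsection{Notation}

We may assume that $n\ge2$, by adding zero exponents. Given $s\in\mathbb C$, put
\[
\sigma=\re s,\qquad L=N+\sigma/\alpha,\qquad \eps=1/L,\qquad t_j=L\theta_j,\qquad x_j=\cot(\theta_j/2).
\]
Throughout, $N$ is sufficiently large. Constants may depend on $\beta$, $n$ and the orders of the expansions, and are uniform for $s$ in bounded sets. We write $\mu(f)=\int f\,d\mu$ and
\[
\mu_N^s=W_N(s)^{-1}|Z(0)|^{2s}\,\PP_N .
\]
This measure may be complex, and it has infinite total variation if $\sigma\le-1/2$.

Define polynomials $T_k$ by $T_k(\cot\frac\theta2)=\sum_{l\in\mathbb Z}(\theta+2\pi l)^{-k}$, summed symmetrically. Then $T_1=x/2$ and $T_{k+1}=(1+x^2)T_k'/(2k)$. So $T_k$ has degree $k$ and the parity of $k$, and $T_k(\pm\ii)=0$ for $k\ge2$. Put
\[
S_k=\sum_jT_k(x_j),\qquad P_k=\eps^kS_k=\sum_{t\in\mathcal T}t^{-k},\qquad \mathcal T=\{t_j+2\pi lL:1\le j\le N,\ l\in\mathbb Z\}.
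\]
Then
\begin{equation}\label{p}
|P_k|\le P_2^{k/2}\quad(k\ge2),\qquad p(\tau):=\frac{Z(\eps\tau)}{Z(0)}=\exp\Big(-\sum_{k\ge1}\frac{P_k\tau^k}{k}\Big)\quad(|\tau|<P_2^{-1/2}).
\end{equation}
Hence $Y_k:=p^{(k)}(0)$ is a fixed polynomial in $P_1,\dots,P_k$. We write $P$ for the vector formed by as many of the $P_k$ as the context requires. The variable $P_k$ has \emph{weight} $k$. For a multi-index $\gamma$ we set $|\gamma|=\sum\gamma_k$ and $\wt\gamma=\sum k\gamma_k$.

Finally, $\Delta(x)=\prod_{i<j}|x_i-x_j|$, $(\lambda)_r$ is the rising factorial, and $[z^r]$ extracts a Taylor coefficient. We fix a smooth $\chi:\R\to[0,1]$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$.

\section{Lemmas and propositions}

We use two classical results, both of which can be found in \cite[Chapter 4]{Forrester}. The first is the Morris integral. If $\hat\theta_j\in[0,2\pi)$ represents $\theta_j$, then for $\sigma>-1/2$ and real $u$,
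\begin{equation}\label{morris}
\E\Big[|Z(0)|^{2s}e^{u\sum_j(\hat\theta_j-\pi)}\Big]=\prod_{j=0}^{N-1}\frac{\Gamma(\alpha j+1)\Gamma(\alpha j+1+2s)}{\Gamma(\alpha j+1+s+\ii u)\Gamma(\alpha j+1+s-\ii u)}.
\end{equation}
In particular, for $\sigma>-1/2$ the total mass $\mu_N^s(1)$ is non-zero and independent of $N$.

The second is the Dixon--Anderson theorem. Let $x_1',\dots,x_{N+1}'$ be distinct reals, and let $w$ have the Dirichlet distribution with all parameters equal to $\alpha$. Then the zeros $x_1,\dots,x_N$ of $\sum_jw_j/(z-x_j')$ have density
\begin{equation}\label{DA}
\frac{\Gamma(\alpha(N+1))}{\Gamma(\alpha)^{N+1}}\Delta(x)\Delta(x')^{1-2\alpha}\prod_{i,j}|x_i-x_j'|^{\alpha-1}
\end{equation}
on the ordered configurations that interlace $x'$.

We begin with two crude estimates. Let $\Disc$ be the supremum over arcs $I$ of $|\#\{j:\theta_j\in I\}-N|I|/2\pi|$.

\begin{lem}\label{crude}
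We have $\PP_N(\Disc>T)\le N^Ce^{-T}$ for $T>0$. For $0<\delta\le1$, the probability that at least $m$ eigenangles lie in $[-\delta/N,\delta/N]$ is at most $C_m\delta^m$.
\end{lem}

\begin{proof}
Let $\Sigma(\phi)$ be the sum $\sum_j(\hat\theta_j-\pi)$ for the configuration rotated by $-\phi$. Then
\[
\Sigma(\phi')-\Sigma(\phi)=2\pi\#\{j:\theta_j\in[\phi,\phi')\}-N(\phi'-\phi),
\]
so $\Disc\le2+\pi^{-1}\max_l|\Sigma(2\pi l/N)|$. By (\ref{morris}), $\E e^{\pm\Sigma(\phi)}=O(N^{1/\alpha})$. A union bound gives the first claim.

For the second, choose the $m$ eigenangles and integrate out the others. By H\"older's inequality and (\ref{morris}), an ensemble of $N-m$ points satisfies $\E\prod_{j\le m}|Z(\phi_j)|^\beta=O(N^{\alpha m^2})$ uniformly in the $\phi_j$. The ratio of the normalising constants is $O(N^{-\alpha m})$. So the probability is at most
\[
C_mN^mN^{-\alpha m}(\delta/N)^{m+\alpha m(m-1)}N^{\alpha m^2}\le C_m\delta^m.\qedhere
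\]
\end{proof}

The next lemma describes conditioning on $m$ eigenangles. The pairs $(N,s)$ and $(N-m,s+m\alpha)$ have the same $\eps$.

\begin{lem}\label{remove}
Let $\Phi$ be a function of $m$ real numbers and of a configuration of $N-m$ points. Subject to absolute convergence,
\[
\mu_N^s\Big(\sum_{j_1,\dots,j_m\ \mathrm{distinct}}\Phi(t_{j_1},\dots,t_{j_m};\mathrm{rest})\Big)
=K_{N,m}\int_{[-\pi L,\pi L]^m}\rho(t,\eps)\,\mu_{N-m}^{s+m\alpha}\Big(\Phi(t;\cdot)\prod_{j=1}^m|p(t_j)|^\beta\Big)dt,
\]
where $p$ is formed from the remaining $N-m$ points and
\[
\rho(t,\eps)=\prod_{i<j}\Big|\frac2\eps\sin\frac{\eps(t_i-t_j)}2\Big|^\beta\prod_j\Big|\frac2\eps\sin\frac{\eps t_j}2\Big|^{2s}.
\]
The factor $K_{N,m}=K_{N,m}(s)$ has a complete expansion in non-negative powers of $\eps$, with positive constant term. For real $s$ only even powers occur.
\end{lem}

\begin{proof}
Separating $m$ variables in the density gives the formula, with $K_{N,m}(s)=\prod_{l=0}^{m-1}K_{N-l,1}(s+l\alpha)$ and
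\[
K_{N,1}(s)=\frac{N\,\Gamma(1+\alpha)\Gamma(\alpha N+1-\alpha)}{2\pi\,\Gamma(\alpha N+1)}\,\frac{W_{N-1}(s+\alpha)}{W_N(s)}\,\eps^{1+2s}.
\]
The quotient of the $W$'s equals $\alpha^{-2s-\alpha}\Gamma(\alpha N+1+2s)/\Gamma(\alpha N+1-\alpha)$, because by (\ref{W}) the two have the same recursion and asymptotics. Therefore
\[
K_{N,1}(s)=\frac{\Gamma(1+\alpha)}{2\pi\alpha^\alpha}\Big(\frac\eps\alpha\Big)^{1+2s}\frac{\Gamma(\alpha\nu+1+s)}{\Gamma(\alpha\nu-s)}.
\]
Now use Stirling's series, written with Bernoulli polynomials as
\begin{equation}\label{stirling}
\log\Gamma(x+\tfrac12+u)\sim(x+u)\log x-x+\tfrac12\log2\pi+\sum_{k\ge2}\frac{(-1)^k\mathrm B_k(\frac12+u)}{k(k-1)x^{k-1}}.
\end{equation}
Take $x=\alpha\nu$ and $u=\pm(s+\frac12)$, and note that $\mathrm B_k(\frac12-u)=(-1)^k\mathrm B_k(\frac12+u)$.
\end{proof}

We next define the two steps. The \emph{downward step} replaces $x_1,\dots,x_N$ by the zeros of $\sum_jw_j/(z-x_j)$, where $w$ is Dirichlet with all parameters $\alpha$. The \emph{upward step} replaces them by the $N+1$ zeros of
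\begin{equation}\label{up}
z-u_0-\sum_{i=1}^Nu_i\frac{1+x_iz}{z-x_i}.
\end{equation}
Here $u\in\R\times(0,\infty)^N$ is integrated against the measure of total mass one
\[
\kappa_N^s(du)\propto\prod_{i=1}^Nu_i^{\alpha-1}\,\big(u_0^2+(1+u_1+\dots+u_N)^2\big)^{-c-1}du,\qquad c=\alpha N+s.
\]
Let $\gamma=(\gamma_1,\dots,\gamma_N)$ and $r=2k+|\gamma|<\alpha N+1+2\sigma$. Integrate first over $u_0$, and then use Dirichlet's integral and the duplication formula. This shows that the integral of $u_0^{2k}u^\gamma$ against the unnormalised density is
\[
\frac{\sqrt\pi\,4^{k-c}\,\Gamma(k+\frac12)\,\Gamma(\alpha N+1+2s-r)}{\Gamma(c+1)\Gamma(c+1-k)}\prod_i\Gamma(\alpha+\gamma_i).
\]
It follows that $|\kappa_N^s|\le C\kappa_N^\sigma$, and that
\begin{equation}\label{kappa}
\kappa_N^s(u_0^{2k}u^\gamma)=\frac{(-1)^r(2k)!}{(-\alpha N-2s)_r}\binom ck\prod_i(\alpha)_{\gamma_i}.
\end{equation}

\begin{lem}\label{steps}
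Let $\alpha N+1+2\sigma>0$. On unordered configurations, the upward step carries $\mu_N^s$ to $\mu_{N+1}^s$, and the downward step carries $\mu_{N+1}^s$ to $\mu_N^s$. The upward step does not decrease $S_2$. There is an integer $C_0\geq0$, depending only on $\beta$ and a bound for $|s|$, such that for all large $N$ and all $B\ge1$,
\begin{equation}\label{mass}
|\mu_N^s|(P_2\le B^2)\le C(NB)^{C_0}.
\end{equation}
\end{lem}

\begin{proof}
In the variables $x_j$, the density of $\mu_N^s$ is proportional to $\Delta(x)^{2\alpha}\prod_i(1+x_i^2)^{\alpha-c-1}$. By (\ref{DA}), the measure $\mu_{N+1}^s$ followed by a downward step has joint density proportional to
\[
\Delta(x)\Delta(x')\prod_{i,j}|x_i-x_j'|^{\alpha-1}\prod_j(1+x_j'^2)^{-c-1}.
\]
For fixed $x$, equating $\prod_j(z-x_j')/\prod_i(z-x_i)$ with (\ref{up}) gives a bijection between interlacing configurations $x'$ and vectors $u$. The residues and the value at $z=\ii$ give
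\[
\prod_{i,j}|x_i-x_j'|=\Delta(x)^2\prod_{i\ge1}u_i(1+x_i^2),\qquad
\frac{\prod_j(1+x_j'^2)}{\prod_i(1+x_i^2)}=u_0^2+\Big(1+\sum_{i\ge1}u_i\Big)^2.
\]
To find the Jacobian, pass from $x'$ to the coefficients of $\prod_j(z-x_j')$, then to $\sum_jx_j'$ and the values at the $x_i$, and then to the residues. These maps have Jacobians $\Delta(x')$, $\Delta(x)$ and $\Delta(x)^{-2}$. Hence $\Delta(x')dx'=\Delta(x)\prod_i(1+x_i^2)\,du$.

The joint measure is therefore $\mu_N^s(dx)\kappa_N^s(du)$ times a constant, which is holomorphic in $s$. For $\sigma>-1/2$ the constant is $1$, by comparison of total masses. So it is always $1$, which proves the first statement.

Match each $x_i\ge0$ with the next $x_j'$ above it, and each $x_i<0$ with the next $x_j'$ below it. This shows that $S_2=\frac14\sum(1+x_i^2)$ does not decrease. Fix $N_0$ with $\alpha N_0+1+2\sigma>0$. Since $|Z(0)|^{-2}=\prod_jT_2(x_j)$, for $N\ge N_0$ and $T\ge1$ we get
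\[
\mu_N^\sigma(S_2\le T)\le\mu_{N_0}^\sigma(S_2\le T)\le CT^{N_0|\sigma|}.
\]
Finally $|\mu_N^s|=|W_N(\sigma)/W_N(s)|\,\mu_N^\sigma\le N^C\mu_N^\sigma$, and (\ref{mass}) follows.
\end{proof}

Let $P^+$ and $P^-$ be the power sums after an upward and a downward step, at the new scales $L+1$ and $L-1$. Let $\E^\pm$ denote integration over $u$ or $w$, with the starting configuration fixed. The following lemma contains the reflection symmetry.

\begin{lem}\label{reflect}
For each multi-index $\gamma$ and all large $N$,
\[
\E^\pm(P^\pm-P)^\gamma=R_\gamma^\pm(P,\eps),
\]
where $R_\gamma^\pm$ is a polynomial in $P$ of weight at most $\wt\gamma$. Its coefficients are rational functions of $\eps$ that do not otherwise depend on $N$. They are $O(\eps^{|\gamma|})$, and they are $O(\eps^2)$ if $|\gamma|=1$. For real $s$,
\begin{equation}\label{sym}
R_\gamma^-(P,\eps)=R_\gamma^+(P,-\eps).
\end{equation}
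\end{lem}

\begin{proof}
With $z=\cot(\theta/2)$ we have $Z(\theta)/Z(0)=\sin^N(\theta/2)\prod_j(z-x_j)$ and
\[
\frac{1+x_jz}{z-x_j}=\frac{1+z^2}{z-x_j}-z=\cot\frac{\theta_j-\theta}2=2\sum_{k\ge1}T_k(x_j)\theta^{k-1}.
\]
Consequently
\begin{equation}\label{newP}
P_k^\pm=(1\pm\eps)^{-k}\Big(P_k-k[\tau^k]\log\Big(\cos\frac{\eps\tau}2+\frac2\eps\sin\frac{\eps\tau}2\sum_{l\ge1}H_l^\pm\tau^{l-1}\Big)\Big),
\end{equation}
where
\[
H_l^-=\eps^l\sum_{j=1}^Nw_jT_l(x_j),\qquad H_l^+=-\eps^l\sum_{j=1}^Nu_jT_l(x_j)-\tfrac12\eps u_0\mathbf 1_{l=1}.
\]
For a finitely supported real vector $\xi$, let $Q=\sum_l\xi_l\eps^lT_l$. Then $Q(\pm\ii)=\pm\ii\eps\xi_1/2$. Define a formal power series in a new variable $z$ by
\begin{align*}
\Psi(z)&=(1+\tfrac14\eps^2\xi_1^2z^2)^{\alpha N/2}\prod_j(1-zQ(x_j))^{-\alpha}\\
&=\exp\Big(\alpha\sum_{r\ge1}\frac{z^r}r\sum_j\Big(Q(x_j)^r-\frac{Q(\ii)^r+Q(-\ii)^r}2\Big)\Big).
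\end{align*}
The Dirichlet moments $\E w^\gamma=\prod_j(\alpha)_{\gamma_j}/(\alpha N)_{|\gamma|}$ and formula (\ref{kappa}) give
\begin{equation}\label{Hmom}
\E^\pm(\xi\cdot H^\pm)^r=\frac{r!}{(\lambda_\pm)_r}[z^r]\,(1+\tfrac14\eps^2\xi_1^2z^2)^{-\lambda_\pm/2}\,\Psi(z),
\end{equation}
with
\[
\lambda_-=\alpha N=\alpha\nu-s,\qquad \lambda_+=-\alpha N-2s=-\alpha\nu-s.
\]

The coefficient of $\xi^\gamma$ in $Q^r-\frac12(Q(\ii)^r+Q(-\ii)^r)$ is $\eps^{\wt\gamma}$ times a fixed polynomial. That polynomial has degree at most $\wt\gamma$ and the parity of $\wt\gamma$, and its values at $\ii$ and $-\ii$ add up to zero. It is thus a linear combination of the $T_l$ with $1\le l\le\wt\gamma$ and $l\equiv\wt\gamma\pmod2$, with no additional constant. So the coefficient of $\xi^\gamma z^{|\gamma|}$ in $\Psi$ is a polynomial in $P$ and $\eps^2$, of weight at most $\wt\gamma$, in which $N$ does not appear.

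By (\ref{Hmom}), $\E^\pm(H^\pm)^\gamma$ is then a polynomial in $P$ of weight at most $\wt\gamma$, with coefficients that are rational in $\eps$ and $O(\eps^{|\gamma|})$. Also $\E^\pm H_k^\pm=\alpha P_k/\lambda_\pm=(\mp\eps+O(\eps^2))P_k$.

Give $H_l^\pm$ weight $l$. By (\ref{newP}), $P_k^\pm-P_k$ is a polynomial in $P_k$ and $H^\pm$ of weight at most $k$. It equals $\mp k\eps P_k-kH_k^\pm$ plus terms of order at least two in $(\eps,H^\pm)$. This gives all the bounds. For real $s$ we have $\nu=1/\eps$, so $\eps\mapsto-\eps$ exchanges the two signs in both (\ref{newP}) and (\ref{Hmom}). This proves (\ref{sym}).
\end{proof}

We can now treat smooth test functions. For $B\ge1$, let $\mathcal S_B$ consist of the smooth functions of $P_1,\dots,P_q$, for some $q\ge2$, supported in
\[
|P_1|\le B,\qquad|P_2|\le B^2,\qquad|P_k|\le2B^k\quad(3\le k\le q).
\]
Put $\|f\|_{B,r}=\max_{|\gamma|\le r}B^{\wt\gamma}\sup|\partial^\gamma f|$.

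\begin{prop}\label{smooth}
For $f\in\mathcal S_B$ there are numbers $c_k(f)$ such that, for every $J\ge0$ and all $N\ge N_1$,
\begin{equation}\label{smoothexp}
\Big|\mu_N^s(f)-\sum_{0\le k\le J}c_k(f)\eps^k\Big|\le C\eps^{J+1/2}B^{C_0}\|f\|_{B,2J+2C_0+2}.
\end{equation}
Here $C$ and $N_1$ depend on $J$ and $q$, but not on $f$ or $B$. If $s$ is real and $s>-1/2$, then $c_k(f)=0$ for odd $k$.
\end{prop}

\begin{proof}
\emph{One step.} Put $D_jf=\sum_{|\gamma|\le j}([\eps^j]R_\gamma^+)\,\partial^\gamma f/\gamma!$, multiplied by $\chi(P_k/B^k)$ for each new variable $P_k$, $k>q$. By (\ref{p}), these factors do not change the value on any configuration. Lemma \ref{reflect} gives $D_0f=f$, $D_1f=0$, $D_jf\in\mathcal S_B$ and $\|D_jf\|_{B,r}\le C\|f\|_{B,r+j}$. We claim that, uniformly over starting configurations,
\begin{equation}\label{onestep}
\E^+f(P^+)=\sum_{j<M}\eps^jD_jf(P)+O(\eps^M\|f\|_{B,M}).
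\end{equation}
Let $B_*=\max(B,|P_1|,P_2^{1/2})$. Lemma \ref{reflect}, applied with $\sigma$ in place of $s$, shows that $P_k^+-P_k$ is $O(\eps B_*^k)$ in $L^M(|\kappa_N^s|)$. If $B_*\le2B$, the claim follows from Taylor's theorem. If $B_*>2B$, all the $D_jf(P)$ vanish. Moreover $f(P^+)\ne0$ then forces $|P_k^+-P_k|\ge B_*^k/2$ for $k=1$ or $k=2$, so the claim follows from Markov's inequality.

For real $s$, the same argument and (\ref{sym}) give (\ref{onestep}) for the downward step, with $(-\eps)^j$ in place of $\eps^j$.

The remainder in (\ref{onestep}) vanishes when $P_2>4B^2$, because $S_2$ does not decrease. By Lemma \ref{steps}, for $M\geq2$,
\begin{equation}\label{diff}
\mu_{N+1}^s(f)-\mu_N^s(f)=\sum_{2\le j<M}\eps^j\mu_N^s(D_jf)+O(\eps^{M-C_0}B^{C_0}\|f\|_{B,M}).
\end{equation}

\emph{Existence.} We prove (\ref{smoothexp}) by induction on $J\ge-C_0-1$, for all $q$ at once. The sum is empty for $J<0$, and the first case follows from (\ref{mass}). Whenever (\ref{smoothexp}) holds, its coefficients are $O(B^{C_0}\|f\|_{B,2J+2C_0+2})$, as we see by using it and (\ref{mass}) at $J+1$ fixed values of $N$.

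Assume the result up to $J$. Take $M=J+C_0+3$ in (\ref{diff}), and apply the case $J+2-j$ to $D_jf$. With $A=B^{C_0}\|f\|_{B,2J+2C_0+4}$, we obtain
\[
\mu_{N+1}^s(f)-\mu_N^s(f)=\sum_{2\le l\le J+2}e_l\eps^l+O(A\eps^{J+5/2}),\qquad e_l=O(A).
\]
Passing from $N$ to $N+1$ replaces $\eps$ by $\eps/(1+\eps)$, and so changes $\eps^k$ by $-k\eps^{k+1}+\cdots$. We can therefore choose $c_1,\dots,c_{J+1}=O(A)$ so that the sequence $\mu_N^s(f)-\sum_{1\le k\le J+1}c_k\eps^k$ has increments $O(A\eps^{J+5/2})$. If $J\ge-1$, it converges to some $c_0$ with error $O(A\eps^{J+3/2})$. If $J\le-2$, summing from a fixed $N_1$ shows that it is $O(A\eps^{J+3/2})$. This is the case $J+1$.

\emph{Parity.} Let $s>-1/2$, and consider the formal series $c(f;\eps)=\sum_kc_k(f)\eps^k$. The measures $\mu_N^s$ are positive with constant finite mass, so both forms of (\ref{onestep}) can be integrated. They give
\[
c\Big(f;\frac\eps{1+\eps}\Big)=\sum_j\eps^jc(D_jf;\eps),\qquad
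c\Big(f;\frac\eps{1-\eps}\Big)=\sum_j(-\eps)^jc(D_jf;\eps).
\]
Replacing $\eps$ by $-\eps$ in the second identity shows that $c(\,\cdot\,;-\eps)$ satisfies the first. Hence so does the odd part of $c$. Suppose that $k$ is the least odd index for which $c_k$ does not vanish on $\mathcal S_B$. Since $D_1=0$, the coefficient of $\eps^{k+1}$ in the identity for the odd part reads $-kc_k(f)=0$. This is a contradiction.
\end{proof}

To handle measurable test functions we work in a window $X\le L\le4X$, where $X$ is large. Fix a Schwartz function $\varphi$ on $\R^n$ whose Fourier transform equals $1$ on the unit ball. Let $\tilde g$ be the convolution of $g$ with $X^{n/8}\varphi(X^{1/8}\,\cdot\,)$.

\begin{lem}\label{mollify}
There is $\eta\in(0,\frac1{8n}]$, depending only on $n$, with the following property. Let $B=X^\eta$. Let $\omega\in\mathcal S_B$ depend on a fixed number of variables and satisfy $\|\omega\|_{B,r}\le C_rX^A$ for all $r$, with $A$ fixed. Let $g$ be measurable on $\R^n$, with $|g|\le1$ and support in $\{|P_k|\le B^k,\ k\le n\}$. Then for every $R$, uniformly in $g$, $v\in\R^n$ and $X\le L\le4X$,
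\[
\mu_N^s\big((g-\tilde g)(P+v)\,\omega(P)\big)=O(X^{-R}).
\]
\end{lem}

\begin{proof}
Put $y_j=\eps x_j$, so that $\partial y_j/\partial t_j=-\frac12(\eps^2+y_j^2)$. For $1\le k\le n$ let $V_k=\sum_jy_j^{k-1}\partial/\partial t_j$. Let $\mathcal A_l$ denote the polynomials in $P$ of weight at most $l$ with coefficients bounded in $N$. Expanding $x^l$ in $1,T_1,\dots,T_l$ shows that $\sum_jy_j^l\in\mathcal A_l$ for $l\ge1$. Hence
\[
V_kP_l=-\frac12\sum_j(\eps^2+y_j^2)\,y_j^{k-1}\,\eps^{l-1}T_l'(y_j/\eps)\in\mathcal A_{k+l}.
\]
The density of $\mu_N^s$ has a locally integrable weak gradient away from the sets $\theta_j=0$. So for smooth $\Phi$ on the torus that vanishes near these sets, $\mu_N^s(V_k\Phi)=-\mu_N^s(\mathrm{div}_k\,\Phi)$, where
\begin{equation}\label{div}
\mathrm{div}_k=-\frac{k-1}2\sum_j(\eps^2+y_j^2)y_j^{k-2}-\frac\alpha2\sum_{i\ne j}(\eps^2+y_iy_j)\frac{y_i^{k-1}-y_j^{k-1}}{y_i-y_j}+s\sum_jy_j^k.
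\end{equation}
When this is written in power sums, factors $N$ or $N^2$ occur only together with $\eps^2$. Thus $\mathrm{div}_k\in\mathcal A_k$.

By column operations and the Cauchy--Binet formula,
\[
\Theta:=\det(V_kP_l)_{k,l\le n}=c_n\sum_{|I|=n}\Delta\big((y_j)_{j\in I}\big)^2\prod_{j\in I}(\eps^2+y_j^2),\qquad c_n\ne0.
\]
If $\Disc\le B$, each interval $[20\cdot4^iB,40\cdot4^iB]$, $1\le i\le n$, contains some $t_j$, and there $y_j\sim2/t_j$. So $|\Theta|\ge2\Theta_0$, where $\Theta_0$ is a small constant times $B^{-n(n+1)}$. Put $\psi=1-\chi(\Theta/\Theta_0)$. The function $(1-\psi)\omega$ is supported on $\{\Disc>B,\ P_2\le B^2\}$. Its contribution is $O(X^{-R})$ by the Cauchy--Schwarz inequality, Lemma \ref{crude}, and (\ref{mass}) with $2s$ in place of $s$.

By Cramer's rule there are $A_{lk}\in\mathcal A_{n(n+1)}$ such that the fields $U_l=\Theta^{-1}\sum_kA_{lk}V_k$ satisfy $U_lP_{l'}=\mathbf 1_{l=l'}$ for $l,l'\le n$. Given $\xi\in\R^n$, choose $l$ with $|\xi_l|\ge|\xi|/\sqrt n$, and integrate by parts $r$ times along $U_l$ in $\mu_N^s(e^{\ii\xi\cdot P}\psi\omega)$. This produces a factor of modulus $|\xi_l|^{-r}$, and replaces $\psi\omega$ by a bounded number of terms
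\[
\Pi\cdot\partial^\gamma\omega\cdot(1-\chi)^{(i)}(\Theta/\Theta_0)\,\Theta_0^{-i}\,\Theta^{-i'},\qquad|\gamma|\le r,\quad i+i'\le2r,\quad\Pi\in\mathcal A_{\wt\gamma+3rn(n+1)}.
\]
Each term is $O(X^AB^{Kr})$ with $K=5n(n+1)$. By (\ref{mass}),
\[
|\mu_N^s(e^{\ii\xi\cdot P}\psi\omega)|\le C_rX^C(B^K/|\xi|)^r,
\]
where $C$ does not depend on $r$. Take $\eta=1/(16K)$. The Fourier transform of $(g-\tilde g)(\cdot+v)$ is $O(X^C)$ and vanishes for $|\xi|\le X^{1/8}$. By Parseval's identity, the contribution of $\psi\omega$ is $O(X^{C'-r/16})$, with $C'$ independent of $r$. Now take $r$ large.
\end{proof}

Let $A_N$ be a quantity defined for $X\le L\le4X$, possibly depending on $X$. We call it \emph{locally polynomial} if for every $R$ there are $M$ and $C$ such that, for all large $X$, some polynomial $Q_X$ of degree at most $M$ satisfies
\[
|A_N-Q_X(\eps)|\le CX^{-R}\qquad(X\le L\le4X).
\]
We add the word \emph{even} if the $Q_X$ can be taken even.

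\begin{prop}\label{local}
Let $B=X^\eta$. Let $g$ be measurable on $\R^n$, with $|g|\le1$ and support in $\{|P_k|\le(B/4)^k,\ k\le n\}$. Let $\Pi$ be a polynomial in $P$ of bounded weight with bounded coefficients. Let $v(\eps)$ be a bounded, even, holomorphic function on $|\eps|<1$, with $v(0)=0$ and with values in $\R^n$ for real $\eps$. These data may depend on $X$ but not on $N$. Then
\[
\mu_N^s\big(g(P+v(\eps))\,\Pi(P)\big)
\]
is locally polynomial, uniformly in the data. It is even if $s$ is real and $s>-1/2$.
\end{prop}

\begin{proof}
Suppose that $\Pi$ involves $P_1,\dots,P_q$, with $q\ge n$. By (\ref{p}), we may replace $\Pi$ by $\omega=\Pi\prod_{k\le q}\chi(2P_k/B^k)$ without changing the integral. By Lemma \ref{mollify}, we may then replace $g$ by $\tilde g$. We have $\partial^\gamma\tilde g=O(X^{|\gamma|/8})$, so Taylor's theorem in the variable $\eps^2$ gives
\[
\tilde g(P+v(\eps))=\sum_{j<J}\eps^{2j}g_j(P)+O(X^{-J}),
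\]
where $g_j$ is a bounded linear combination of derivatives of $\tilde g$ of order at most $j$. Since $B^n\le X^{1/8}$, we have $\|g_j\omega\|_{B,r}=O(X^{A+j/8+r/4})$ for a fixed $A$. Apply Proposition \ref{smooth} to each $g_j\omega$, and (\ref{mass}) to the remainder. The total error is $O(X^{C-J/2})$ with $C$ independent of $J$, and $J$ is arbitrary.
\end{proof}

\begin{lem}\label{extract}
A locally polynomial sequence $A_N$ that does not depend on $X$ has a complete asymptotic expansion $\sum_{k\ge0}c_k\eps^k$. In the even case the odd coefficients vanish. The expansion is uniform over any family that is uniformly locally polynomial and satisfies $|A_N|\le N^C$.
\end{lem}

\begin{proof}
Take $R>0$ not an integer, and let $X$ run through the powers of $2$. The polynomial $Q_X-Q_{2X}$ is $O(X^{-R})$ at the points $\eps$ with $2X\le L\le4X$. Interpolating at $M+1$ of these points, spaced at distances of order $1/X$, we find that its $k$th coefficient is $O(X^{k-R})$. So for $k<R$ the $k$th coefficient of $Q_X$ is $c_k+O(X^{k-R})$ for some $c_k$, and for $k>R$ it is $O(X^{k-R})$. Hence $A_N=\sum_{k<R}c_k\eps^k+O(\eps^R)$. The bound on $|A_N|$ controls the coefficients of the first $Q_X$, which gives the uniformity.
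\end{proof}

The last lemma controls the singularities caused by negative exponents.

\begin{lem}\label{poly}
For real $\h$ in a compact subset of $\Omega$, we have $\mathcal Z_N(\h)\le N^C$ for all large $N$.
\end{lem}

\begin{proof}
By Bernstein's inequality, $|Z^{(k)}(0)|\le N^k\|Z\|_\infty$, and $\|Z\|_\infty$ is at most twice the maximum of $|Z|$ over $4N$ equally spaced points. By (\ref{morris}), each positive moment of $\|Z\|_\infty$ is therefore bounded by a power of $N$. Since $\Omega$ is open, H\"older's inequality reduces the lemma to the case where all $h_k\le0$. Put $\Phi=\prod_k|Z^{(k)}(0)|^{2h_k}$, and choose $\delta>0$ so that $(1+\delta)\h$ stays in a compact subset of $\Omega$.

Write $Z=Z_1Z_2$, where $Z_1$ is the product of the first $m\ge n$ factors. We claim that
\begin{equation}\label{inner}
\int\Phi^{1+\delta}\prod_{i<j\le m}|e^{\ii\theta_i}-e^{\ii\theta_j}|^\beta\,d\theta_1\cdots d\theta_m\le C_m|Z_2(0)|^{2(1+\delta)s}.
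\end{equation}
The function $Z_1$ is a real form of degree $m$ in $\cos\frac\theta2$ and $\sin\frac\theta2$, with norm bounded above and below. The numbers $z_k=Z_1^{(k)}(0)$, $0\le k\le m$, are linear coordinates on the space of such forms. By Leibniz's rule, $Z^{(k)}(0)=Z_2(0)\ell_k$, where $\ell_k$ is $z_k$ plus a real linear combination of $z_0,\dots,z_{k-1}$.

If $\beta\ge1$, we may replace $\beta$ by $1$ in (\ref{inner}). The Vandermonde determinant is the Jacobian of the map from roots to coefficients, so the resulting measure has bounded density on the projective space of forms. By homogeneity it is enough to bound the integral of $\prod_k|\ell_k|^{2(1+\delta)h_k}$ over a fixed cube. Each exponent lies in $(-1,0]$. Integrating over $z_n,z_{n-1},\dots,z_0$ in this order gives a bound independent of $Z_2$.

If $\beta<1$, bound the Vandermonde factor by a constant. By H\"older's inequality it is enough to bound $\int|\ell_k|^{-r}d\theta$ for $r=-2(1+\delta)s<1$. Now $\ell_k$ is multilinear in the vectors $(\cos\frac{\theta_j}2,\sin\frac{\theta_j}2)$. Its largest coefficient is bounded below, because the products $Z_1$ span the space of forms and the coefficient of $z_k$ is $1$. We have
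\[
\int_{-\pi}^{\pi}|A\cos\tfrac\theta2+A'\sin\tfrac\theta2|^{-r}d\theta\le C\max(|A|,|A'|)^{-r}.
\]
Apply this to each variable in turn, keeping the part that contains the largest coefficient. This proves (\ref{inner}).

At the cost of a factor $N^m$, we may restrict $\E\Phi$ to the event that $|\theta_j|\le\theta_*:=\min_{i>m}|\theta_i|$ for all $j\le m$. H\"older's inequality and (\ref{inner}) then give
\[
\E\Phi\le C_mN^m\int\|Z_2\|_\infty^{m\beta}\,|Z_2(0)|^{2s}\,\theta_*^{m\delta/(1+\delta)}\,d\PP_{N-m}.
\]
By the Cauchy--Schwarz inequality, it remains to bound $\int|Z_2(0)|^{4s}\theta_*^{2m\delta/(1+\delta)}d\PP_{N-m}$. Where $\theta_*\asymp2^{-i}$, the $N-m$ points satisfy $S_2=O(4^iN)$. By (\ref{mass}) with $2s$ in place of $s$, this region contributes at most $N^C2^{iC_0-2im\delta/(1+\delta)}$. Since $C_0$ does not depend on $m$, the sum over $i\ge0$ converges when $m$ is large enough.
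\end{proof}

\section{Main results}

We deduce Theorem \ref{main} from the following statement, which needs no regularity of the test function.

\begin{thm}\label{general}
Let $s\in\mathbb C$ and let $F:\R^n\to\mathbb C$ be measurable. Suppose that, for some $\delta,A>0$,
\begin{equation}\label{hyp}
\E\Big[\big(|Z(0)|^{2\sigma}|F(P_1,\dots,P_n)|\big)^{1+\delta}\Big]\le N^A\qquad(N\ge A).
\end{equation}
Then $\mu_N^s(F)$ has a complete asymptotic expansion $\sum_{k\ge0}c_k(F)\eps^k$. For fixed $\delta$ and $A$ it is uniform in $F$ and in bounded $s$. If $s$ is real and $s>-1/2$, then $c_k(F)=0$ for odd $k$.
\end{thm}

\begin{proof}
By Lemma \ref{extract}, it is enough to show that $\mu_N^s(F)$ is locally polynomial, and even when $s>-1/2$. Fix $R$ and let $X\le L\le4X$.

\emph{Truncation.} By (\ref{hyp}) and H\"older's inequality, there is $R_1>0$ such that any event of $\PP_N$-probability $O(X^{-R_1})$ contributes $O(X^{-R})$ to $|\mu_N^s|(|F|)$. We call such events negligible. Label the points so that $|t_1|<|t_2|<\cdots$. For large $A_1$, the event $|t_1|<X^{-A_1}$ is negligible by Lemma \ref{crude}. The event $|F|>X^{A_1}$ is also negligible. Indeed, it forces $|Z(0)|^{2\sigma}|F|$ or $|Z(0)|^{-2\sigma}$ to exceed $X^{A_1/2}$, and each of these has a positive moment bounded by a power of $N$. Put $f=F\mathbf 1_{|F|\le X^{A_1}}$.

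\emph{Separating the points near the origin.} Choose an integer $m_0\ge16R_1/\eta$, and put
\[
\eta'=\frac\eta{4m_0},\qquad B_l=X^{\eta/2-l\eta'},\qquad P_k^{[l]}=P_k-\sum_{j\le l}t_j^{-k}.
\]
For $0\le m\le m_0$, let $E_m$ be the event
\begin{equation}\label{Em}
P_2^{[l]}>B_l^2\quad(0\le l<m),\qquad P_2^{[m]}\le B_m^2,\qquad|P_1^{[m]}|\le X^{\eta'/2}B_m.
\end{equation}
These events are disjoint. For $m\geq1$, the first two conditions give $t_m^{-2}>B_{m-1}^2-B_m^2$. Hence
\begin{equation}\label{gap}
|t_j|\le2/B_{m-1}<1/B_m\quad(j\le m),\qquad|t|\ge1/B_m\quad\text{for all other }t\in\mathcal T,
\end{equation}
and the second statement also holds for $m=0$. This reasoning applies to any $m$ of the points, listed by increasing modulus, that satisfy (\ref{Em}). Such points are therefore automatically the $m$ nearest to $0$.

The complement of $\bigcup_mE_m$ is negligible. To see this, note that by Lemma \ref{crude} we may assume $\Disc\le X^{\eta'/4}$ and $|t_{m_0}|\ge X^{-\eta/16}$. Partial summation then gives $P_2^{[m_0]}\le CX^{\eta'/4+\eta/8}\le B_{m_0}^2$. So the first two conditions in (\ref{Em}) hold for some $m\le m_0$. Let $n_\pm(u)$ count the points of $\mathcal T$ in $\pm[1/B_m,u]$. By (\ref{gap}),
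\[
|P_1^{[m]}|=\Big|\int_{1/B_m}^\infty\frac{n_+(u)-n_-(u)}{u^2}\,du\Big|\le2B_m\,\Disc,
\]
so the third condition holds too.

\emph{The contribution of $E_m$.} By the remark after (\ref{gap}) and Lemma \ref{remove}, the integral of $f$ over $E_m$, restricted to $|t_1|\ge X^{-A_1}$ if $m\ge1$, equals
\begin{equation}\label{piece}
K_{N,m}\int\rho(t,\eps)\,\mu_{N-m}^{s+m\alpha}\Big(g_t\big(P+v(t,\eps)\big)\prod_{j\le m}|p(t_j)|^\beta\Big)dt.
\end{equation}
The domain is $X^{-A_1}\le|t_1|<\dots<|t_m|\le2/B_{m-1}$, and there is no outer integral if $m=0$. Here $P$ and $p$ belong to the remaining $N-m$ points, and
\[
v_k(t,\eps)=\eps^k\sum_{j\le m}\sum_{l\ne0}(\eps t_j+2\pi l)^{-k}.
\]
Thus $P+v$ is the vector $P^{[m]}$ of the full configuration. The function $g_t$ is $f$ times the indicator of (\ref{Em}), both expressed through $P^{[m]}$ and $t$. We include in the indicator the conditions $|P_k^{[m]}|\le B_m^k$ for $2\le k\le n$, which hold automatically. Then $g_t$ does not depend on $N$, and $X^{-A_1}g_t$ and $v(t,\cdot)$ satisfy the hypotheses of Proposition \ref{local}, uniformly in $t$.

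Where the integrand is non-zero, $P_2\le B_m^2$ and $|P_1|\le2X^{\eta'/2}B_m$. Hence $|P_kt_j^k|\le(4X^{-\eta'/2})^k$ for all $k\ge1$. By (\ref{p}), for any $R_2$,
\[
\prod_{j\le m}|p(t_j)|^\beta=\exp\Big(-\beta\sum_{j\le m}\sum_{k\ge1}\frac{P_kt_j^k}k\Big)=\Pi_t(P)+O(X^{-R_2}),
\]
where $\Pi_t$ is a polynomial independent of $N$, whose weight and coefficients are bounded uniformly in $t$ and $X$. By (\ref{mass}), the error contributes $O(X^{C-R_2})$ with $C$ independent of $R_2$. Proposition \ref{local} now shows that the inner integral in (\ref{piece}) is locally polynomial, uniformly in $t$. It is also $O(X^C)$.

The quotient $\rho(t,\eps)/\rho(t,0)$ extends to an even, uniformly bounded, holomorphic function on $|\eps|<1$, and $K_{N,m}$ has a complete expansion. Multiplying by them preserves the property of being locally polynomial. On the domain of integration, $\int|\rho(t,0)|\,dt=O(X^C)$. The distance from a sequence to the polynomials of degree at most $M$, in the maximum norm on the window, is a seminorm. By the triangle inequality for integrals, (\ref{piece}) is therefore within $O(X^{-R})$ of a polynomial in $\eps$ of bounded degree.

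If $s>-1/2$, then $s+m\alpha>-1/2$ and all the polynomials above are even. Summing over $m\le m_0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The expansion of $\mathcal Z_N$.} We have
\[
\mathcal Z_N(\h)=W_N(s)L^d\mu_N^s(F),\qquad F=\prod_k|Y_k|^{2h_k}.
\]
Lemma \ref{poly}, applied to $(1+\delta)\re\h$, gives (\ref{hyp}) locally uniformly on $\Omega$. Since $L-\nu$ is independent of $N$, the quotient $\mathcal Z_N(\h)/(W_N(s)\nu^d)$ has a locally uniform expansion in powers of $1/\nu$. By induction, each coefficient is a locally uniform limit of holomorphic functions, and so is holomorphic. The odd coefficients vanish when all $h_k$ are real and positive. As $\Omega$ is connected, they vanish identically. This proves (\ref{mainZ}).

\emph{The expansion of $\mathcal L_N$.} From $\Lambda(e^{\ii\theta})/\Lambda(1)=e^{\ii N\theta/2}Z(\theta)/Z(0)$ we get
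\[
\eps^k\frac{\Lambda^{(k)}(1)}{\Lambda(1)}=\prod_{l=0}^{k-1}\Big(\frac12-\frac{\sigma\eps}{2\alpha}-l\eps-\ii\frac d{d\tau}\Big)p(\tau)\Big|_{\tau=0}=:\ell_k(Y,\eps).
\]
This is linear in $Y_0,\dots,Y_k$ and polynomial in $\eps$, and $Y_k$ has coefficient $(-\ii)^k$. By the Gauss--Lucas theorem, every zero $z$ of $\Lambda^{(k)}$ lies in the closed unit disc, so $\re\frac1{1-z}\ge\frac12$ if $z\neq1$. This gives Tur\'an's inequality $|\Lambda^{(k+1)}(1)|\ge\frac12(N-k)|\Lambda^{(k)}(1)|$. Inverting the triangular system, we deduce that $|\ell_k(Y,\eps)|\ge2c\max_{l\le k}|Y_l|$ for some $c=c(n)>0$. For large $N$, every configuration with $Z(0)\ne0$ thus lies in the fixed set
\[
\mathcal K=\{P:|\ell_k(Y,0)|\ge c\max_{l\le k}|Y_l|\text{ for all }k\le n\}.
\]
On $\mathcal K$, the quotient $\ell_k(Y,\eps)/\ell_k(Y,0)$ is a polynomial in $\eps$ with bounded coefficients. Hence, for every $J$,
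\[
\prod_k|\ell_k(Y,\eps)|^{2h_k}=F_0\Big(1+\sum_{1\le j<J}\eps^j\phi_j+O(\eps^J)\Big),\qquad F_0=\mathbf 1_{\mathcal K}\prod_k|\ell_k(Y,0)|^{2h_k},
\]
where the $\phi_j$ are bounded measurable functions of $P$. Moreover,
\[
|F_0|\le C\prod_{\re h_k<0}|Y_k|^{2\re h_k}\prod_{\re h_k\ge0}\ \sum_{l\le k}|Y_l|^{2\re h_k}.
\]
The right side is a finite sum of products $\prod_k|Y_k|^{2h_k'}$ with real $\h'\in\Omega$ and $\sum h_k'=\sigma$. So $F_0$ and the $F_0\phi_j$ satisfy (\ref{hyp}), and the remainder contributes $O(N^{C-J})$ with $C$ independent of $J$. By Theorem \ref{general}, $\mathcal L_N(\h)/(W_N(s)L^d)$ has a complete expansion in $\eps$. By (\ref{W}), (\ref{stirling}) and the Euler--Maclaurin formula, $N^{-s^2/\alpha}W_N(s)$ has one in $1/N$. This proves (\ref{mainL}), and the $a_j$ are holomorphic as before.

\emph{Positivity.} Let $\h$ be real, and choose $m\geq0$ with $s+m\alpha>-1/2$. Theorem \ref{general} applies with parameter $s+m\alpha$, uniformly for $|F|\le1$. So the distributions of $P$ under $\mu_{N-m}^{s+m\alpha}$ converge in total variation. Their mass is a positive constant. Hence, for some $B\geq1$, the measure of $\{|P_1|\le B,\ P_2\le B^2\}$ stays bounded below.

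Apply Lemma \ref{remove} to this event, with $t_1,\dots,t_m\in[\frac1{4B},\frac1{2B}]$. These are then the $m$ points nearest to $0$, and $|p(t_j)|\ge1/2$ by (\ref{p}). It follows that $\mu_N^s(P_2\le B'^2)$ is bounded below for some $B'$. By (\ref{mass}) and Theorem \ref{general}, the distributions of $P$ under $\mu_N^s$, restricted to $P_2\le B'^2$, converge in total variation. The limit $\mu_\infty$ is non-zero. The functions $F$ and $F_0$ are positive $\mu_N^s$-almost everywhere, and hence $\mu_\infty$-almost everywhere. Therefore $b_0\ge\mu_\infty(\min(F,1))>0$, and likewise $a_0>0$.

\emph{Optimality of $\Omega$.} Suppose that $\re h_k\le-1/2$ and $N\ge n$. For fixed $\theta$ and $l\ne k$, the equations $Z^{(k)}(\theta)=Z^{(l)}(\theta)=0$ define a subspace of codimension two among the forms of degree $N$. The union of these subspaces over $\theta$ is a null cone. So, almost surely, $Z^{(k)}$ has no real zero in common with any other $Z^{(l)}$, $l\le n$. It does have a real zero, by Rolle's theorem. Thus $\int_{-\pi}^\pi\prod_l|Z^{(l)}(\theta)|^{2\re h_l}d\theta=\infty$ almost surely, and rotation invariance gives $\mathcal Z_N(\re\h)=\infty$.
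\end{proof}

\begin{proof}[Proof of Corollary \ref{cue}]
For $\alpha=1$, (\ref{stirling}) shows that $\log(W_{N+1}/W_N)$ has an expansion in odd powers of $1/(\nu+\frac12)$, starting with $s^2/(\nu+\frac12)$. By the midpoint form of the Euler--Maclaurin formula, $\nu^{-s^2}W_N(s)$ has an expansion in powers of $\nu^{-2}$. This gives the first statement.

For the second, the chain rule gives $|Z_A^{(k)}(1)|=L^k|Z(0)|\,|Y_k+e_k|$, where $|e_k|\le C\eps\sum_{l<k}|Y_l|$. For $r>0$,
\[
\big||y+e|^r-|y|^r\big|\le C\big(|e||y|^{r-1}+\mathbf 1_{r>1}|e|^r\big),\qquad|y+e|^r\le C(|y|^r+|e|^r).
\]
Replace the factors with $h_k>0$ one at a time. The difference between $\prod_k|Y_k+e_k|^{2h_k}$ and $\prod_k|Y_k|^{2h_k}$ is then at most $C\eps$ times a finite sum of products $\prod_k|Y_k|^{2h_k'}$ with $\sum h_k'=s$. In each product at most one $h_k'$ is negative, and it exceeds $-1/2$. By Theorem \ref{main}, these products have bounded $\mu_N^s$-integrals.
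\end{proof}

\begin{proof}[Proof of Proposition \ref{first}]
By analytic continuation, we may assume that $r=2h>4$ is real and that $s$ is real and large compared with $r$. Put
\[
U=S_1/N,\qquad u_N=\mu_N^s(|U|^r),\qquad m=b_0[s,h],\qquad M=b_0[s,h]+\tfrac14b_0[s,h-1].
\]
Since $S_1=-Z'(0)/Z(0)$, Theorem \ref{main} gives $u_N\sim(\nu/N)^r\sum_jb_j[s,h]\nu^{-2j}$. Therefore
\begin{equation}\label{lhs}
u_{N-1}-u_N=\frac{rsm}{\alpha N^2}+\Big(\frac{rsm}\alpha+\frac{r(r-1)s^2m}{\alpha^2}+2b_1[s,h]\Big)\frac1{N^3}+O(N^{-4}).
\end{equation}

The downward step replaces $U$ by $U-\zeta/(N-1)$, where $\zeta=\sum_jw_j(x_j/2-U)$. Let $B_*=1+|P_1|+P_2^{1/2}$. The Dirichlet moments give
\[
\E^-\zeta=0,\qquad\E^-\zeta^2=\frac{S_2-N/4-NU^2}{N(\alpha N+1)},\qquad\E^-\zeta^3=\frac{2S_3}{\alpha^2N^3}+O(B_*^3/N).
\]
By (\ref{Hmom}), $\zeta$ is $O(B_*)$ in every fixed $L^q$ norm with $q<\infty$. Also $\mu_N^s(B_*^r)=O(1)$, by Theorem \ref{main} and the identity $P_2=Y_1^2-Y_2$. Taylor's theorem now gives
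\[
u_{N-1}-u_N=\frac{r(r-1)\,\mu_N^s\big(|U|^{r-2}(S_2-N/4-NU^2)\big)}{2N(N-1)^2(\alpha N+1)}-\frac{r(r-1)(r-2)}{3\alpha^2N^6}\mu_N^s(U|U|^{r-4}S_3)+O(N^{-4}).
\]
Integrate by parts along $V_1$ and $V_2$, using (\ref{div}). There are no boundary terms because $s$ is large, and we obtain
\begin{align}
(r-1)\mu_N^s(S_2|U|^{r-2})&=2sN^2u_N,\label{loop1}\\
(r-2)\mu_N^s(S_3U|U|^{r-4})&=N\mu_N^s\Big(\big((2s+\alpha-1)S_2-\alpha N^2U^2-\tfrac14N(\alpha N+2s)\big)|U|^{r-2}\Big).\label{loop2}
\end{align}
After substitution, the coefficient of $N^{-3}$ in $u_{N-1}-u_N$ is
\[
\frac{rsm}\alpha\Big(2-\frac1\alpha+\frac{rs}\alpha\Big)-\frac{r(r-1)M}{2\alpha}-\frac r{3\alpha^2}\big(2s(2s+\alpha-1)m-\alpha(r-1)M\big).
\]
Comparison with (\ref{lhs}) gives the formula for $b_1[s,h]$.

Now let $\alpha=s=1$, so that $W_N(1)=\nu=N+1$. By the limit theorem of \cite{AKW} and the density found in \cite{ABGS}, for $0\le h<3/2$,
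\[
b_0[1,h]=2^{-2h}\int_\R|x|^{2h}\varrho(x)\,dx,\qquad\varrho(x)=\frac1{2\pi}\Big(e^{2/(1+x^2)}\cos\frac{2x}{1+x^2}-1\Big).
\]
By analyticity this also holds for $-1/2<h<0$. Hence $(2h-1)b_0[1,h-1]\to4\varrho(0)=2(e^2-1)/\pi$ as $h\downarrow1/2$. Winn's value \cite{Winn} is $b_0[1,\frac12]=(e^2-5)/(4\pi)$. Letting $h\downarrow1/2$ in the formula for $b_1$ gives
\[
b_1[1,\tfrac12]=-\frac{e^2-5}{24\pi}-\frac{e^2-1}{24\pi}=-\frac{e^2-3}{12\pi},
\]
which proves (\ref{CG}).
\end{proof}

\section{Numerical data}

For $N=1,2$, the CUE moment $\E|Z(0)Z'(0)|$ is an elementary integral. The table compares it with the previously known leading term and with (\ref{CG}).
\[
\begin{array}{c|c|c|c}
N&\text{exact value}&\frac{e^2-5}{4\pi}N^2&\frac{e^2-5}{4\pi}(N+1)^2-\frac{e^2-3}{12\pi}\\[3pt]\hline
1&2/\pi\approx0.6366&0.1901&0.6440\\
2&5/\pi\approx1.5915&0.7605&1.5946
\end{array}
\]

For general $\beta$ and large $s$, equations (\ref{loop1}) and (\ref{loop2}) remain valid at $r=2$, where the left side of (\ref{loop2}) is zero. They give the exact value
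\[
\frac{\mathcal Z_N(s-1,1)}{\mathcal Z_N(s,0)}=\frac{\alpha\,(\nu^2-s^2/\alpha^2)}{4(2s-1)(2s+\alpha)}.
\]
This is even in $\nu$, and it gives $b_1[s,1]=-(s/\alpha)^2b_0[s,1]$, in agreement with Proposition \ref{first}.

\end{document}
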